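\documentclass[amsmath,amssymb]{revtex4}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\bra#1{\left\langle #1 \right\vert}
\def\ket#1{\left\vert #1 \right\rangle}
\def\g{\mathfrak{g}}
\def\ad{\mathrm{ad}\,}

\begin{document}
\title{Nearly optimal multi-qubit compensation sequences for independent errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Each control Hamiltonian of a quantum computer can carry its own unknown systematic error. Tomita, Merrill and Brown compensated such errors to arbitrary accuracy when one control is exact or two non-commuting controls share an error. We show that a fully controllable system needs neither assumption to perform any gate to accuracy $\delta$ with $O(\log(1/\delta)\log\log(1/\delta))$ pulses. The errors may all be independent and as large as any fixed fraction below $100\%$. The length is optimal up to the $\log\log$ factor, even for identical errors. For Pauli controls the cost per rotation does not depend on the number of qubits. For systems without full control we determine which gates can be compensated. These include every logical two-qubit gate of the three-spin Heisenberg encoding.
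\end{abstract}

\maketitle

\section{Introduction}

A quantum gate is only as accurate as the fields that drive it. A miscalibration that repeats from pulse to pulse can be cancelled without being measured, by replacing each pulse with a composite sequence \cite{Levitt}. For one qubit with one unknown amplitude error the problem is well understood. The BB1 sequence cancels two orders of the error \cite{Wimperis}, and any order can be reached with polynomially many pulses \cite{BHC}. The optimal length is linear in the order, so accuracy $\delta$ costs $O(\log(1/\delta))$ pulses \cite{LYC}.

Less is known when each control has its own error. Jones corrected a two-qubit coupling using exact single-qubit gates \cite{Jones}. Tomita, Merrill and Brown \cite{TMB} reached arbitrary accuracy on $n$ qubits, starting from one exact control or from two controls that generate su(2) and have equal errors. Their correction is passed from each control to its neighbour, so its length grows exponentially along a chain. Ensemble control theory \cite{LiKhaneja}, in particular the work of Zhang and Li \cite{ZhangLi}, allows a separate unknown factor on every control. It proves existence by polynomial approximation and does not bound the length. Adiabatic passage also tolerates several unknown parameters \cite{GRC}, and an error falling almost inversely with the duration is proved in \cite{Robin} for the inversion of one qubit. Other work gives general criteria for leading-order robustness \cite{HaoBukov}, single-qubit sequences for simultaneous errors \cite{Tonchev}, and leading-order corrections for exchange-only qubits \cite{Exchange}.

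In this paper we give sequences of length $O(\log(1/\delta)\log\log(1/\delta))$ for every controllable system with completely independent errors. To our knowledge, no bound close to linear in $\log(1/\delta)$ was known even for one qubit with different errors on $X$ and $Y$. Our main tool takes a fractional power of the residual error of a pulse. Fractional powers of an unknown unitary can be computed with exact auxiliary gates \cite{SMM}. A recent paper \cite{Forward} obtains inverses and fractional steps of an unknown pulse from forward uses alone, even when the controls have unknown offsets, and we claim no priority for those operations as such. Those targets are defined relative to the unknown pulse, and \cite{Forward} finds an error floor for a target tied to a laboratory axis. Here only the strengths are uncertain, and the target is a fixed gate in the laboratory frame.

Section \ref{sec:control} sets out the model and states the upper and lower bounds. Section \ref{sec:sweeps} introduces the sweeps from which the sequences are built. Section \ref{sec:two} gives a closed-form sequence for two controls, and Section \ref{sec:many} proves the general result. Section \ref{sec:encoded} treats encoded qubits and couplings of fixed sign, and Section \ref{sec:conclusions} lists what remains open. The supporting estimates are derived in the appendices.

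\section{Control algebra and compensable gates}\label{sec:control}

We use the model of \cite{TMB}. There are $M$ traceless Hamiltonians $H_j$ on a space of dimension $d$, and each can be applied with either sign. An attempt to perform $U_j(\theta)=\exp(-i\theta H_j)$ produces the pulse
\begin{equation}
V_j(\theta)=\exp\left(-i\theta(1+\epsilon_j)H_j\right).
\end{equation}
The errors $\epsilon=(\epsilon_1,\dots,\epsilon_M)$ are constant, and we know only that $|\epsilon_j|\le\rho$ for some $0<\rho<1$. A \emph{sequence} $V$ is a product of pulses whose angles do not depend on $\epsilon$. Its \emph{length} is the number of pulses after they are split so that $|\theta|\le1$. Reversing the order and the signs gives $V^\dagger$ exactly.

We say that $V$ implements $U$ to accuracy $\delta$ if $\|V-U\|\le\delta$ in operator norm for every allowed $\epsilon$. The infidelity used in \cite{TMB} is then at most $\delta^2/2$. We take $\delta\le 1/100$ and write
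\begin{equation}
L(\delta)=\ln(1/\delta)\,\ln\ln(1/\delta).
\end{equation}

The operators $h_j=-iH_j$ generate the control algebra. Like any Lie algebra of anti-Hermitian matrices, it is the direct sum of its centre and a semisimple part $\g=\g_1\oplus\dots\oplus\g_K$, where the $\g_k$ are simple. Let $G=\exp\g$, which is a compact group, and let $h_j^{(k)}$ be the component of $h_j$ in $\g_k$. Full control of $n$ qubits means $G=\mathrm{SU}(2^n)$.

Large errors can make two ideals impossible to tell apart. This happens, for example, when two spins are driven by the same fields with slightly different strengths. We call the range $\rho$ \emph{resolving} unless there are $k\ne l$, an isomorphism $\varphi:\g_k\to\g_l$ and allowed errors $\epsilon,\epsilon'$ with
\begin{equation}
\varphi\big((1+\epsilon_j)h_j^{(k)}\big)=(1+\epsilon_j')h_j^{(l)}\quad\mbox{for all } j.\label{eq:alias}
\end{equation}

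If $\g$ is simple, and in particular under full control, every $\rho<1$ is resolving. In general, Equation \ref{eq:alias} makes $h_j^{(k)}$ and $h_j^{(l)}$ vanish together. When they do not vanish, it makes $(1+\epsilon_j')/(1+\epsilon_j)$ equal to the ratio of the spectral radii of $\ad h_j$ on $\g_k$ and $\g_l$. These ratios cannot all be $1$, since the pairs $(h_j^{(k)},h_j^{(l)})$ generate $\g_k\oplus\g_l$ and so do not all lie in the graph of $\varphi$. There are finitely many ratios, so every sufficiently small $\rho$ is resolving. If each $H_j$ has only two distinct eigenvalues, all the ratios are $1$, and again every $\rho<1$ is resolving.

\begin{theorem}\label{thm:main}
Let $\rho<1$ be resolving. Every $U\in G$ can be implemented to accuracy $\delta$ by a sequence of length at most $CL(\delta)$, where $C$ depends only on $\rho$ and the $H_j$.
\end{theorem}

Each hypothesis of \cite{TMB} restricts $\epsilon$ to a subset of the errors allowed here. The next result, proved in Appendix \ref{app:limits}, shows that neither the set of gates nor the condition on $\rho$ can be improved. It also shows that correlating the errors can save at most the $\log\log$ factor.

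\begin{theorem}\label{thm:limits}
Allow simultaneous and shaped pulses, and disregard global phases.
(a) If $U$ can be implemented to every accuracy, even just for $\epsilon_1=\dots=\epsilon_M$, then $U\in G$ up to a phase.
(b) If $U$ is not a multiple of the identity, accuracy $\delta$ requires a nominal pulse area $\int\|H(t)\|\,dt=\Omega(\log(1/\delta))$, even just for $\epsilon_1=\dots=\epsilon_M$.
(c) If $\rho$ is not resolving, some $U\in G$ cannot be implemented to every accuracy.
\end{theorem}

\section{Notation and shifted sweeps}\label{sec:sweeps}

Let $F(s)$ be a short block of pulses whose angles depend on a parameter $s\in[0,1]$. A \emph{sweep} repeats the block while $s$ moves slowly from $0$ to $1$. Given a width $w$ and an offset $\gamma\in[0,1]$, we define
\begin{equation}
W(\gamma)=F(s_{m-1})\cdots F(s_{-m+1})F(s_{-m}),\qquad s_k=\sigma\left(\frac{k+\gamma}{w}\right),\label{eq:sweep}
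\end{equation}
where
\begin{equation}
\sigma(u)=\frac{1+\mathrm{erf}(\sinh u)}{2},\qquad m=\left\lceil w\,\mathrm{arcsinh}\sqrt{2w}\right\rceil .
\end{equation}
A width $w=O(\log(1/\delta))$ gives $O(L(\delta))$ blocks.

Raising $\gamma$ from $0$ to $1$ removes a block close to $F(0)$ and appends a block close to $F(1)$. The key fact is that an intermediate offset removes and appends the corresponding \emph{fraction} of a block, although the blocks do not commute. Let $D_r$ be the set of complex numbers within distance $r$ of $[0,1]$.

\begin{lemma}\label{lem:sweep}
Let $0<r\le1/2$ and $w\ge\max(4,1/r)$. Let $F$ be analytic near $D_r$ and unitary on $[0,1]$, with $\|F'\|\le\ell\le\pi/2$ on $D_r$.

(a) If $F(0)=I$ and $F(1)=e^{-i\Lambda}$, where $\Lambda$ is Hermitian and $2\ell+\|\Lambda\|\le\pi$, then
\begin{equation}
\left\|W(\gamma)W(0)^\dagger-e^{-i\gamma\Lambda}\right\|\le10\,e^{-\pi rw}.\label{eq:fraction}
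\end{equation}

(b) Let $\ket{u}$ and $\ket{v}$ be unit eigenvectors of $F(0)$ and $F(1)$. If the shorter arc between their eigenvalues has length $\Delta>2\ell$, then
\begin{equation}
|\bra{v}W(0)\ket{u}|\le5\,e^{-(\Delta-2\ell)rw}.\label{eq:adiabatic}
\end{equation}
\end{lemma}

The proof is in Appendix \ref{app:sweep}. It adapts the contour argument for the trapezoidal rule \cite{Trefethen} to ordered products, with a double-exponential schedule of the kind introduced by Takahasi and Mori \cite{TakahasiMori}. Part (a) is related to exponentially accurate averaging \cite{Neishtadt}, and part (b) is a discrete form of the exponential adiabatic theorem \cite{Nenciu}.

Part (b) lets us transport eigenspaces along any gapped path. Suppose that $F$ is entire in $s$ and depends continuously on parameters, such as $\epsilon$, in a compact set. Suppose also that for $s\in[0,1]$ its spectrum splits into disjoint groups whose projectors $P_i(s)$ are jointly continuous in $s$ and the parameters. Then there is a product $T$ of $O(L(\delta))$ blocks, taken at points of $[0,1]$ that do not depend on the parameters, with
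\begin{equation}
\|TP_i(0)-P_i(1)T\|\le\delta\quad\mbox{for all } i.\label{eq:transport}
\end{equation}
Indeed, by compactness the groups are always separated by some arc $\Delta_0>0$. Cut $[0,1]$ into a fixed number of equal pieces and rescale each to $[0,1]$. With enough pieces, $\ell\le\Delta_0/8$ on $D_{1/2}$, and different groups at opposite ends of a piece are at least $\Delta_0/2$ apart. By Equation \ref{eq:adiabatic}, the sweep along one piece has matrix elements at most $5e^{-\Delta_0w/8}$ between different groups. We take $T$ to be the product of these sweeps.

\section{Two controls and independent errors}\label{sec:two}

We begin with two controls satisfying $[H_1,H_2]=iH_3$ and its cyclic permutations. Examples are $\frac12X,\frac12Y$ and $\frac12Z_1Z_2,\frac12X_1$. In this section we drive the two controls together, as BB1 does, to make the nominal $\pi$ pulse
\begin{equation}
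R(\phi)=\exp\left(-i\pi\left[(1+\epsilon_1)\cos\phi\,H_1+(1+\epsilon_2)\sin\phi\,H_2\right]\right).
\end{equation}
Consider the five-pulse block
\begin{equation}
E(s)=V_1(-4\pi s)\,V_2(\pi/2)\,R(2\pi s)\,V_1(-\pi)\,V_2(-\pi/2).\label{eq:belt}
\end{equation}
Since $R(0)=R(2\pi)=V_1(\pi)$, the last four pulses cancel at both ends of the path, whatever the errors. A $4\pi$ rotation is the identity, so
\begin{equation}
E(0)=I,\qquad E(1)=V_1(-4\pi)=\exp(4\pi i\epsilon_1H_1).\label{eq:ends}
\end{equation}

Without errors, $R(\phi)R(0)^{-1}=\exp(-2i\phi H_3)$, and the $\pi/2$ pulses turn $H_3$ into $H_1$. The last four pulses then give $\exp(-4\pi isH_1)$, so $E(s)=I$ for all complex $s$. This is Dirac's belt trick for untwisting a $4\pi$ rotation, written as a pulse sequence.

By continuity, Lemma \ref{lem:sweep}(a) applies to $F=E$ with $r=1/2$ and $\Lambda=-4\pi\epsilon_1H_1$ once $\rho$ is small enough. For $\theta\in[0,4\pi]$ the offset $\gamma=\theta/4\pi$ yields $\exp(i\theta\epsilon_1H_1)$, which undoes the error in $V_1(\theta)$. The compensated rotation is therefore
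\begin{equation}
V=V_1(\theta)\,W(\theta/4\pi)\,W(0)^\dagger,\qquad \|V-U_1(\theta)\|\le10\,e^{-\pi rw}.\label{eq:explicit}
\end{equation}
It has $20m+1$ pulses, and every angle is given in closed form. For two anticommuting Pauli operators, Appendix \ref{app:sweep} shows that Equation \ref{eq:explicit} holds for all $|\epsilon_1|,|\epsilon_2|\le0.03$ with some absolute constant $r>0$. In particular, unrelated errors on $X$ and $Y$ do not prevent compensation on a single qubit, contrary to a remark in \cite{TMB}.

\section{Extension to many qubits and large errors}\label{sec:many}

We now prove Theorem \ref{thm:main}. Without su(2) we need a replacement for the block $E$. For large errors a nominal full turn is no longer near the identity, so we first correct it roughly. That spoils its eigenvectors, which we restore at the end by transport.

Two reductions are useful. First, every element of a compact connected semisimple Lie group is a commutator \cite{Goto}, so $U=U'U''U'^\dagger U''^\dagger$ with $U',U''\in G$. In a sequence $V'V''V'^\dagger V''^\dagger$ the central parts of the pulses cancel exactly. We may therefore replace each $h_j$ by its component in $\g$. Second, the universal cover of $G$ is compact and has a faithful unitary representation. We add this to the Hilbert space as a direct summand, since a sequence that works on the larger space works on the original one. We may therefore assume that $G$ is simply connected, and hence the direct product of the groups $\exp\g_k$.

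Call a continuous function of $\epsilon$ (and possibly $s$) with values in $\g$ or $G$ \emph{admissible} if its $k$th component does not depend on the $\epsilon_j$ with $h_j^{(k)}=0$. Every sequence is admissible. Fix $0<\beta\le1/2$ so small that any anti-Hermitian $\xi$ with $\|\xi\|\le\beta$ and $e^\xi\in G$ lies in $\g$, with each component of $\xi$ determined by that of $e^\xi$. Such logarithms of admissible functions are admissible. A \emph{family} is a sequence whose angles are real polynomials in $s$. Appendix \ref{app:families} proves the following.

\begin{lemma}\label{lem:families}
(a) If $\xi(\epsilon)\in\g$ is admissible, then $e^{s\xi}$ is a uniform limit, over $s\in[0,1]$ and all allowed $\epsilon$, of families equal to $I$ at $s=0$.

(b) Let $B$ be a sequence with $B=e^{\xi(\epsilon)}$ and $\|\xi(\epsilon)\|\le\beta$ for all allowed $\epsilon$. There are a family $E$ and an $r>0$ such that $E(0)=I$, $E(1)=B$ and $\|E'\|\le1$ on $D_r$, for all allowed $\epsilon$.
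\end{lemma}

We use this lemma only at a fixed accuracy, so the lengths of these families do not depend on $\delta$. For $B$ as in part (b), Equation \ref{eq:fraction} gives $e^{\gamma\xi}$ to accuracy $\delta$ with length $O(L(\delta))$, uniformly in $\gamma\in[0,1]$.

Fix a nonzero control $H_j=\sum_i\lambda_iP_i$, with distinct eigenvalues $\lambda_i$, and choose $\alpha>0$ with $\alpha\|H_j\|\le\beta/4$. By Dirichlet's approximation theorem there are arbitrarily large integers $q$, and integers $\nu_i$, such that
\begin{equation}
|q\alpha\lambda_i-2\pi\nu_i|\le\beta/2\quad\mbox{for all } i.
\end{equation}
Set $N_j=\sum_i\nu_iP_i$. The operator $-i(q\alpha H_j-2\pi N_j)$ is a logarithm of $U_j(q\alpha)\in G$ of norm at most $\beta/2$, so $-iN_j\in\g$. Also $2\pi N_j/(q\alpha)\to H_j$ as $q\to\infty$. Generating $\g$ is an open condition, so we can fix $q$ for each control so that the $-iN_j$ generate $\g$.

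We next implement $\exp(-2\pi i\gamma N_j)$. Apply Lemma \ref{lem:families}(a) to $\xi=i\alpha\epsilon_jH_j$ and multiply by $V_j(\alpha)$. For any $\eta>0$ this gives a family $F(s)=e^{-i\Lambda(s)}$ with
\begin{equation}
F(0)=V_j(\alpha),\qquad \left\|\Lambda(s)-\alpha\left(1+(1-s)\epsilon_j\right)H_j\right\|\le\eta\quad\mbox{for } s\in[0,1].
\end{equation}
Choose $\eta\le\beta/(2q)$ and $\eta\le\frac14\alpha(1-\rho)\min_{i\ne i'}|\lambda_i-\lambda_{i'}|$. By Weyl's inequality the eigenvalues of $\Lambda(s)$ form disjoint groups, the $i$th lying within $\eta$ of $\alpha(1+(1-s)\epsilon_j)\lambda_i$. Their projectors $P_i(s)$ are continuous in $s$ and $\epsilon$, and $P_i(0)=P_i$ exactly.

The operator $\tilde N=\sum_i\nu_iP_i(1)$ has unknown eigenvectors, but its eigenvalues are known integers. The sequences $B=F(1)$ and $B^q$ satisfy
\begin{equation}
B=e^{-i\Lambda(1)},\qquad B^q=e^{-i(q\Lambda(1)-2\pi\tilde N)}.
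\end{equation}
The exponents have norms at most $\beta/2+\eta$ and $\beta/2+q\eta$, and both bounds are at most $\beta$. We can therefore take fractional powers of both sequences. Using $q$ copies of the first and the inverse of the second, we approximate
\begin{equation}
\left(e^{-i\gamma\Lambda(1)}\right)^q\,e^{i\gamma(q\Lambda(1)-2\pi\tilde N)}=e^{-2\pi i\gamma\tilde N}.
\end{equation}
The unknown eigenvalues of $\Lambda(1)$ have cancelled. To remove the unknown eigenvectors, we conjugate by the transport $T$ along $F$. Equation \ref{eq:transport} gives
\begin{equation}
T^\dagger e^{-2\pi i\gamma\tilde N}T=e^{-2\pi i\gamma N_j}+O(\delta).
\end{equation}
Only a fixed number of sweeps has been used. Every element of the circle group $\{e^{-2\pi i\gamma N_j}:0\le\gamma\le1\}$ can thus be implemented with length $O(L(\delta))$.

These circles generate $G$ because the $-iN_j$ generate $\g$ \cite{JS}. For each $t$, the products of at most $t$ circle elements form a compact set. By Baire's theorem one of these sets has an interior point, and finitely many of its translates cover $G$. Hence every $U\in G$ is a product of a bounded number of circle elements. This proves Theorem \ref{thm:main}.

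The constant $C$ can depend on the dimension, but the theorem can be applied locally. Suppose that each control is a Pauli operator that anticommutes with at least one other control. Such a pair generates su(2) and acts as copies of spin $1/2$. A rotation about either member therefore costs $C(\rho)L(\delta)$ pulses, independently of $n$, and a circuit of $t$ rotations costs $O(tL(\delta/t))$. For the Ising chain of \cite{TMB}, this replaces the sequence BB1-WJ$^{2(n-1)}$, whose length is exponential in $n$.

\section{Encoded universality}\label{sec:encoded}

\subsection{XY}

Two XY couplings $\frac12(X_jX_{j+1}+Y_jY_{j+1})$ that share a qubit generate su(2) \cite{TMB}. Theorem \ref{thm:main} applies to this pair for every $\rho<1$. Each XY pulse can therefore be compensated on three qubits with length $O(L(\delta))$, in any encoding. No two couplings need to share an error, and none needs to be exact.

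\subsection{Heisenberg}

Let $H_j=X_jX_{j+1}+Y_jY_{j+1}+Z_jZ_{j+1}$ on a chain of $n\ge3$ spins. For each total spin $J$ these operators act on a multiplicity space of dimension $d_J$. Conjugation by swaps shows that the control algebra contains the exchange of every pair. Kempe \textit{et al.} \cite{Kempe} proved that such exchanges generate su($d_J$) on each sector independently, so $G=\prod_J\mathrm{SU}(d_J)$. Each $H_j$ has two distinct eigenvalues, so every $\rho<1$ is resolving.

A single exchange pulse cannot be compensated. If we choose its phase so that it acts trivially for $J=n/2$, then $U_j(\theta)$ has determinant $e^{4i\theta}$ on the multiplicity space with $J=n/2-1$. Theorem \ref{thm:limits}(a) excludes it unless $e^{4i\theta}=1$, in which case the pulse is only a phase. This accounts for the failure outside the code space observed in \cite{TMB}.

Complete logical gates behave differently. Two qubits, each encoded in three spins, occupy a four-dimensional subspace in each of the sectors $J=0$ and $J=1$, where $d_0=5$ and $d_1=9$. Let any gate in U(4) act on both subspaces. A phase on one unused state in each sector makes both determinants equal to $1$, and the resulting operator lies in $G$. Every logical two-qubit gate can therefore be implemented to accuracy $\delta$, leakage included, with $O(L(\delta))$ pulses and five independent coupling errors. This settles the question left open in \cite{TMB}.

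\subsection{Couplings of fixed sign}

The sign of an exchange coupling is hard to reverse. For small errors we can avoid reversing it, at the price of a longer sequence. The proof is in Appendix \ref{app:positive}.

\begin{theorem}\label{thm:positive}
Suppose that the controls generate $\mathrm{su}(d)$. There is a $\rho>0$ for which every gate can be implemented to accuracy $\delta$, up to a global phase, by a sequence of length $O(L(\delta)^2)$ with no negative angles.
\end{theorem}

In the encoding of DiVincenzo \textit{et al.} \cite{DiVincenzo}, two logical qubits lie in the nine-dimensional invariant space with $J=1$ and $m_z=1$. The traceless parts of the exchanges generate su(9) there. Theorem \ref{thm:positive} thus compensates every logical two-qubit gate using antiferromagnetic exchange alone.

\section{Conclusions}\label{sec:conclusions}

Efficient compensation needs no exact control, no shared error and no su(2) relation between the controls. For any resolving range of errors, the gates that can be compensated are, up to a phase, exactly those generated by the semisimple part of the control algebra. Each costs a number of pulses nearly linear in $\log(1/\delta)$.

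A factor $\log\log(1/\delta)$ remains between our upper and lower bounds. It comes from the flat ends of the sweeps. It is absent for one qubit with a common error \cite{LYC}, and we do not know whether independent errors require it. We have not estimated $C$ for general systems, and for couplings of fixed sign we have only a nearly quadratic bound at small errors. Our sequences bound the error over the whole allowed range, but they do not cancel its Taylor coefficients exactly. They are also far longer than BB1 at modest accuracy, so it would be useful to optimise the block in Equation \ref{eq:belt} and its schedule.

\appendix

\section{Analytical Evaluation of Errors in a Sweep}\label{app:sweep}

We first bound the schedule off the real axis. We have $\sigma'(u)=\pi^{-1/2}\cosh u\,e^{-\sinh^2u}$. For real $u$ and $v$, $|\cosh(u+iv)|\le\cosh u$ and $\mathrm{Re}\,\sinh^2(u+iv)=\sinh^2u\cos2v-\sin^2v$. For $|v|\le1/2$ it follows that
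\begin{equation}
|\sigma'(u+iv)|\le b(u)\equiv e^{1/4}\pi^{-1/2}\cosh u\;e^{-\frac12\sinh^2u}.
\end{equation}
The function $b$ decreases with $|u|$, with $b(0)<0.725$ and $\int b=\sqrt2\,e^{1/4}<1.816$. For real $x$ and $w\ge4$, therefore,
\begin{equation}
\sum_{j\in\mathbb{Z}}b\left(\frac{j+x}{w}\right)\le1.816\,w+0.725\le2w.\label{eq:bsum}
\end{equation}

Let $z=x+iy$ with $|y|\le rw$, and let $W_k(z)$ be the product in Equation \ref{eq:sweep} with $m$ replaced by $k$ and $\gamma$ by $z$. The point $\sigma((j+z)/w)$ lies within $(|y|/w)\,b((j+x)/w)<r$ of the point $\sigma((j+x)/w)\in[0,1]$, where $F$ is unitary. The $j$th factor thus has norm at most $1+\ell(|y|/w)\,b((j+x)/w)$. Equation \ref{eq:bsum} gives
\begin{equation}
\|W_k(x+iy)\|\le e^{2\ell|y|}.\label{eq:growth}
\end{equation}

Write $F(0)=e^{-i\Lambda_0}$ and $F(1)=e^{-i\Lambda_1}$ with $\Lambda_0,\Lambda_1$ Hermitian, and define
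\begin{equation}
Y_k(z)=e^{i(k+z)\Lambda_1}\,W_k(z)\,e^{i(k-z)\Lambda_0}.
\end{equation}
To pass from $Y_k$ to $Y_{k+1}$ we multiply $W_k$ by $F(1)^{-1}F(\sigma((k+z)/w))$ on the left and by $F(\sigma((-k-1+z)/w))F(0)^{-1}$ on the right. The distances of these factors from $I$ are summable in $k$, locally uniformly in $z$. So $Y_k$ converges to a function $Y$ that is continuous on the strip $|y|\le rw$ and analytic inside it. Letting $k\to\infty$ in
\begin{equation}
W_k(z+1)\,F\left(\sigma\left(\frac{-k+z}{w}\right)\right)=F\left(\sigma\left(\frac{k+z}{w}\right)\right)W_k(z)
\end{equation}
shows that $Y(z+1)=Y(z)$.

For $x\in[0,1]$ all the factors are unitary. For $u\ge0$ we have $\sigma(-u)=1-\sigma(u)\le\frac12e^{-\sinh^2u}$. Convexity and the choice of $m$ give $\sinh^2((m+j)/w)\ge2w+4j$ for $j\ge0$. Hence
\begin{equation}
\|Y(x)-Y_m(x)\|\le\ell\sum_{k\ge m}e^{-\sinh^2(k/w)}\le\frac{\ell\,e^{-2w}}{1-e^{-4}}\le2e^{-\pi rw}.\label{eq:tail}
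\end{equation}

Expand $Y(x)=\sum_pC_pe^{2\pi ipx}$. By periodicity and Cauchy's theorem,
\begin{equation}
C_p=\int_0^1Y(x+iy)\,e^{-2\pi ip(x+iy)}\,dx\qquad\mbox{for any } |y|\le rw.\label{eq:coefficient}
\end{equation}

For part (a) of Lemma \ref{lem:sweep}, take $\Lambda_0=0$ and $\Lambda_1=\Lambda$. Equation \ref{eq:growth} gives $\|Y(x+iy)\|\le e^{\pi|y|}$. Choosing $y=-rw\,\mathrm{sgn}\,p$ gives $\|C_p\|\le e^{-(2|p|-1)\pi rw}$ for $p\ne0$. Since $rw\ge1$, these bounds sum to at most $3e^{-\pi rw}$. With Equation \ref{eq:tail}, we find $\|Y_m(x)-C_0\|\le5e^{-\pi rw}$ on $[0,1]$. Equation \ref{eq:fraction} follows because
\begin{equation}
\left\|W(\gamma)W(0)^\dagger-e^{-i\gamma\Lambda}\right\|=\|Y_m(\gamma)-Y_m(0)\|.
\end{equation}

For part (b), choose the logarithms so that $\Lambda_0\ket{u}=\lambda\ket{u}$ and $\Lambda_1\ket{v}=\mu\ket{v}$. Equation \ref{eq:growth} gives $|\bra{v}Y(x+iy)\ket{u}|\le e^{-(\mu-\lambda)y+2\ell|y|}$. Taking $y=\pm rw$ in Equation \ref{eq:coefficient}, with the sign of $\mu-\lambda-2\pi p$, we obtain
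\begin{equation}
|\bra{v}C_p\ket{u}|\le\exp\left[-\left(|\mu-\lambda-2\pi p|-2\ell\right)rw\right].
\end{equation}
The numbers $|\mu-\lambda-2\pi p|$ form two progressions of step $2\pi$, each starting at or above $\Delta$. The sum over all $p$ is therefore at most $3e^{-(\Delta-2\ell)rw}$. Since $\Delta\le\pi$, Equation \ref{eq:tail} now gives Equation \ref{eq:adiabatic}.

It remains to check the range quoted in Section \ref{sec:two}. For a Pauli pair, $\|\mathbf{a}\cdot\mathbf{H}\|=|\mathbf{a}|/2$ for real $\mathbf{a}$, where $\mathbf{H}=(H_1,H_2,H_3)$. With $Q=V_2(\pi/2)$ and $s$ real,
\begin{equation}
\|E'(s)\|=\left\|4\pi i(1+\epsilon_1)H_1+2\pi\,QR'R^\dagger Q^\dagger\right\|,
\end{equation}
where $R$ and $R'$ are evaluated at $\phi=2\pi s$. Without errors $R'R^\dagger=-2iH_3$ and the two terms cancel. Writing $R=e^{-i\mathbf{a}\cdot\mathbf{H}}$, we have
\begin{equation}
R'R^\dagger=-i\int_0^1e^{-it\mathbf{a}\cdot\mathbf{H}}\,(\mathbf{a}'\cdot\mathbf{H})\,e^{it\mathbf{a}\cdot\mathbf{H}}\,dt.
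\end{equation}
The vectors $\mathbf{a}$ and $\mathbf{a}'$ have nominal length $\pi$, and the errors move each by at most $\pi\rho$. They therefore change $R'R^\dagger$ by at most $(\pi/2+\pi^2/4)\rho$. They change $Q$ by at most $\pi\rho/4$, which contributes a further $\pi\rho/2$ to $QR'R^\dagger Q^\dagger$. In total,
\begin{equation}
\|E'(s)\|\le\left(2\pi+2\pi^2+\pi^3/2\right)\rho<42\rho.
\end{equation}
For $\rho=0.03$ this is below $1.26$, so by compactness $\|E'\|\le1.4$ on some $D_r$. The value of $r$ is absolute because only spin $1/2$ occurs. Finally $\|\Lambda\|\le2\pi\rho<0.19$, so $2\ell+\|\Lambda\|<\pi$ as required.

\section{Construction of the Families}\label{app:families}

We work under the reductions of Section \ref{sec:many}. The approach is the polynomial approximation of ensemble control \cite{LiKhaneja,ZhangLi}. We give a full proof because we need arbitrary generators, exact endpoints and a bound on the derivative.

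\subsection{Density}

Let $\mathcal{L}$ be the uniform closure of the real Lie algebra generated by the functions $(1+\epsilon_j)h_j$. We show that it contains every admissible function of $\epsilon$ with values in $\g$, by a noncommutative Stone--Weierstrass argument (compare \cite{Kaplansky}).

Let $\Omega_k$ be the box of allowed values of those $\epsilon_j$ with $h_j^{(k)}\ne0$, and let $\Omega$ be the disjoint union of these boxes. An admissible function is a continuous function on $\Omega$ with values in $\g_k$ on $\Omega_k$. Evaluate $\mathcal{L}$ at distinct points $x\in\Omega_k$ and $y\in\Omega_l$. The result is a subalgebra of $\g_k\oplus\g_l$, and it projects onto both summands because $1+\epsilon_j>0$. The summands are simple, so it is either the whole sum or the graph of an isomorphism obeying Equation \ref{eq:alias}. For $k\ne l$ a graph is excluded because $\rho$ is resolving. For $k=l$ the isomorphism would preserve the Killing norm, forcing $x=y$. The values at $x$ and $y$ can thus be chosen independently.

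Let $\mathcal{A}$ be the closed real associative algebra of operator-valued functions on $\Omega$ generated by $I$ and the $\ad\xi$ with $\xi\in\mathcal{L}$. It maps $\mathcal{L}$ into itself. It is closed under transposition, taking minus the Killing form as the inner product. Choose elements $\xi_i\in\mathcal{L}$ that form an orthonormal basis at $x$ and vanish at $y$. The Casimir operator $A=-\sum_i(\ad\xi_i)^2$ is symmetric, and it equals $I$ at $x$ and $0$ at $y$. Let $f:\mathbb{R}\to[0,1]$ be continuous, equal to $1$ near $1$ and to $0$ near $0$. Then $f(A)\in\mathcal{A}$ equals $I$ near $x$ and $0$ near $y$.

Now let $K_0$ and $K_1$ be disjoint closed subsets of $\Omega$. For $x\in K_1$, compactness gives a finite product $A_x$ of such elements that equals $I$ near $x$ and $0$ on $K_0$. For a suitable finite set of points $x$, the element $A=I-\prod_x(I-A_x)$ equals $I$ on $K_1$ and $0$ on $K_0$. Replacing it by $f(A^{\mathsf T}A)$ also ensures $0\le A\le I$.

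Given a continuous $\chi:\Omega\to[0,1]$, construct such an element $A_i$ for $K_1=\{\chi\ge i/t\}$ and $K_0=\{\chi\le(i-1)/t\}$, for $i=1,\dots,t$. The average of the $A_i$ is within $1/t$ of $\chi I$. Hence $\mathcal{L}$ is closed under multiplication by continuous real functions on $\Omega$. It therefore contains the constants $h_j^{(k)}$, their brackets, and all continuous multiples of these. This is every admissible function.

\subsection{Prescribed endpoints}

Fix $Z=\{0\}$ or $Z=\{0,1\}$, and consider the group of families that equal $I$ for all $\epsilon$ when $s\in Z$. Let $\Gamma$ be its closure under convergence that is uniform in $\epsilon$ and locally uniform in $s\in\mathbb{C}$. Let $\mathcal{M}$ be the set of continuous functions $\zeta(s,\epsilon)$ with $e^{t\zeta}\in\Gamma$ for all real $t$.

The set $\mathcal{M}$ is closed, and it is a real vector space by the Trotter formula. It is invariant under conjugation by any pulse $V_j(t)$. Differentiating at $t=0$ shows that it is invariant under brackets with $(1+\epsilon_j)h_j$. It contains $p(s)(1+\epsilon_j)h_j$ for each real polynomial $p$ vanishing on $Z$. By the density just proved,
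\begin{equation}
\exp\Big(\sum_ip_i(s)\,\xi_i(\epsilon)\Big)\in\Gamma\label{eq:closure}
\end{equation}
for all such polynomials $p_i$ and all admissible $\xi_i$. Cauchy's estimates show that the approximating families also converge in their $s$ derivatives. The case $Z=\{0\}$ and $p(s)=s$ is Lemma \ref{lem:families}(a).

For part (b), let $Q(s)$ be $B$ with every angle multiplied by $s$. The function $J(s)=Q(s)^{-1}e^{s\xi}$ on $[0,1]$ is admissible and equals $I$ at both ends. It can be contracted to $I$ through functions with these properties: first shrink $\epsilon$ to $0$, and then contract the remaining loop in the simply connected group $G$. Dividing the contraction into small steps expresses $J$ as a finite product of terms $e^{\zeta}$, with each $\zeta(s,\epsilon)$ admissible and zero at $s=0,1$.

The Bernstein polynomials in $s$ of each $\zeta$ converge uniformly, and they have the form required in Equation \ref{eq:closure} with $Z=\{0,1\}$. So there is a family $J_1$, equal to $I$ at both ends, that is uniformly close to $J$. Then $J_1^{-1}J=e^{\zeta_1}$, where $\zeta_1$ is admissible, vanishes at both ends, and has an $s$ derivative continuous in $(s,\epsilon)$. The Bernstein polynomials of $\zeta_1$ converge together with their first derivatives. A second use of Equation \ref{eq:closure} gives a family $J_2$, equal to $I$ at both ends, that approximates $e^{\zeta_1}$ together with its derivative.

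The family $E=QJ_1J_2$ has $E(0)=I$ and $E(1)=B$ exactly. On $[0,1]$ its derivative is as close as we wish to $\xi e^{s\xi}$, whose norm is at most $1/2$. We can thus arrange $\|E'\|\le3/4$ there, and compactness gives $\|E'\|\le1$ on some $D_r$.

\section{Limits on Compensation}\label{app:limits}

For parts (a) and (b) of Theorem \ref{thm:limits}, set $1+\epsilon_j=z$ for all $j$. Let $V(z)$ be the evolution generated by $zH(t)$.

For part (a), separate the central part of $H(t)$ to write $V(z)=e^{-izH_c}V_G(z)$. Here $V_G(z)\in G$, and $H_c$ is traceless and commutes with every control. If $V$ implements $U$ to accuracy $\delta$ up to a phase, then $Y(z)=V(z)V(1)^\dagger$ is within $2\delta$ of a phase for $|z-1|\le\rho$. Since $\det Y=1$, that phase is within $O(\delta)$ of a $d$th root of unity. For small $\delta$, continuity and $Y(1)=I$ force the root to be $1$. So $Y(z)=I+O(\delta)$, with a constant depending only on $d$.

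Consider an eigenspace of $H_c$ with eigenvalue $\mu$ and dimension $d_\mu$. It is invariant, and $\g=[\g,\g]$ is traceless on it. The determinant of $Y(z)$ on this space is therefore $e^{-i(z-1)\mu d_\mu}$. This stays within $O(\delta)$ of $1$ on the whole interval, so $\mu=O(\delta/\rho)$. It follows that $U$ is within $O(\delta/\rho)$ of $G$ up to a phase. Letting $\delta\to0$ proves (a), because $G$ is compact.

For part (b) we use an analytic version of the linear lower bound in \cite{LYC}. Let $\tau=\int\|H(t)\|\,dt$. The function $V(z)$ is entire, with $V(0)=I$ and $\|V(z)^{\pm1}\|\le e^{\tau|\mathrm{Im}\,z|}$. Choose an operator $A$ of norm $1$ that does not commute with $U$, and put
\begin{equation}
f(z)=V(z)AV(z)^{-1}-UAU^\dagger.
\end{equation}
Then $\|f\|\le2\delta$ on the segment $[1-\rho,1+\rho]$, and $\|f\|\le2e^{4\tau}$ on the disc $|z|\le2$. Let $\omega>0$ be the harmonic measure of the segment, seen from $0$ in the disc with the segment removed. It depends only on $\rho$. Since $\ln\|f\|$ is subharmonic,
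\begin{equation}
\|A-UAU^\dagger\|=\|f(0)\|\le2\,\delta^{\omega}e^{4\tau}.
\end{equation}
Hence $\tau\ge\frac{\omega}{4}\ln(1/\delta)-O(1)$. The length of a sequence is at least $\tau/\max_j\|H_j\|$.

For part (c), assume Equation \ref{eq:alias}. For any choice of pulses, $\varphi$ carries conjugation by $V(\epsilon)$ on $\g_k$ to conjugation by $V(\epsilon')$ on $\g_l$. A gate that can be implemented to every accuracy and acts trivially on $\g_k$ must then act trivially on $\g_l$. This excludes $e^\xi$ for small nonzero $\xi\in\g_l$.

\section{Reversing a Pulse with Positive Angles}\label{app:positive}

To prove Theorem \ref{thm:positive} we find $\theta_0,\rho>0$ with the following property. For $0\le\theta\le\theta_0$, the pulse $V_j(-\theta)$ can be reproduced to accuracy $\delta$, up to a phase, by $O(L(\delta))$ pulses with nonnegative angles. We then substitute this for each negative pulse in Theorem \ref{thm:main}, at an accuracy of order $\delta/L(\delta)$, which gives the stated length. The idea of extracting an inverse from a product close to the identity comes from \cite{Inverses}.

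The eigenvalues of a matrix in SU($d$) with simple spectrum can be written uniquely as $e^{i\phi_k}$ with
\begin{equation}
\phi_1<\dots<\phi_d<\phi_1+2\pi,\qquad\sum_k\phi_k=0.
\end{equation}
This numbers the eigenvectors in a way that varies continuously with the matrix.

First set $\epsilon=0$. Since the controls generate su($d$), there is a sequence $B$ with positive angles at which the map from angles to SU($d$) has full rank. This is the construction in the proof of Krener's theorem \cite{AgrachevSachkov}. The map is open near these angles, so we can perturb them until the powers of $B$ are dense in a maximal torus. Then $B$ has simple spectrum. Choose $p\ge2$ so that $B^p$ is close to $B$ with its eigenvalues shifted cyclically. The $k$th eigenvector of $B^p$ is then the $(k+1)$th eigenvector of $B$, with indices modulo $d$.

Join $B$ to $B^p$ by a family $F(s)=F_1(s)F_2(s)$. Here $F_1$ is $B$ with its vector of angles displaced by $s(1-s)\mathbf{x}$, and $F_2$ is $B^{p-1}$ with every angle multiplied by $s$. For small $\mathbf{x}$ no angle is negative on $[0,1]$, and the map $\mathbf{x}\mapsto F(s)$ has full rank for $0<s<1$. The matrices with a repeated eigenvalue form finitely many submanifolds of codimension at least three. By the parametric transversality theorem, the path misses them for almost every small $\mathbf{x}$. Fix such an $\mathbf{x}$.

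Now restore the errors, and replace each copy of $B$ in this construction by $B'=V_j(\theta)B$. For small $\theta_0$ and $\rho$ the spectrum stays simple along the path. The endpoints $B'$ and $B'^p$ share their eigenvectors exactly, and by continuity the numbering still shifts by one. Let $P_k$ be the eigenprojectors of $B'$. Equation \ref{eq:transport} gives a sequence $T$ of length $O(L(\delta))$, with no negative angles, such that $\|TP_k-P_{k+1}T\|\le\delta$.

It follows that $TB'$ is within $d\delta$ of $\sum_kP_{k+1}TB'P_k$. This operator is a weighted cyclic shift, so its $d$th power is a multiple of the identity. Hence $(TB')^d$ is within $O(\delta)$ of a phase, and for some real $\chi$
\begin{equation}
V_j(-\theta)=BB'^{-1}=e^{i\chi}\,B\,(TB')^{d-1}\,T+O(\delta).
\end{equation}
The sequence on the right has length $O(L(\delta))$ and no negative angles, as required.

\end{document}
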